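\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\ft}{\mathbin{\overline{\otimes}_{\mathcal F}}}
\newcommand{\sub}{\subseteq}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\BB}{\mathcal B}
\newcommand{\LO}{L^{1}(G)}
\newcommand{\LT}{L^{2}(G)}
\newcommand{\LI}{L^{\infty}(G)}
\newcommand{\fcr}{\rtimes^{\mathcal F}}
\newcommand{\scr}{\mathbin{\overline{\rtimes}}}
\newcommand{\dfcr}{\ltimes^{\mathcal F}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Sat}{\mathrm{Sat}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A theorem of Andreou, one implication of which is due to Crann and Neufang, states that a locally compact group has the approximation property of Haagerup and Kraus exactly when the spatial and Fubini crossed products agree for all of its actions on dual operator spaces. We give a short proof in which each implication comes from one unitary conjugation followed by a slice map. It uses no duality theorem for crossed products, no operator-valued weights, and no theory of saturated or non-degenerate comodules. Andreou's results on saturation, non-degeneracy and Takesaki duality are then recovered by the same method.
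\end{abstract}

\title[Crossed products and the AP: a short proof]{A short proof of the characterization of the approximation property by crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec1}

An action of a locally compact group $G$ on a dual operator space, that is, an $\LI$-comodule $(X,\alpha)$, has two crossed products. The \textit{spatial crossed product} $X\scr_\alpha G$ is the bimodule generated by $\alpha(X)$ over the group von Neumann algebra $L(G)$. The \textit{Fubini crossed product} $X\fcr_\alpha G$, which goes back to Hamana \cite{Ha}, is a space of fixed points. For actions by automorphisms of von Neumann algebras the two agree, by the Digernes--Takesaki theorem. In general the first may be smaller, and the obstruction is the failure of the approximation property (AP) of Haagerup and Kraus \cite{HK}. The purpose of this note is to give a direct proof of this fact, in the full form of \cite[Theorem 5.12]{An2}.

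\begin{thm}[Crann--Neufang, Andreou]\label{main}
Let $G$ be any locally compact group. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has the AP;
\item[(ii)] $(Y\ltimes_\delta G)\fcr_{\wh\delta}G=(Y\ltimes_\delta G)\scr_{\wh\delta}G$ for every $L(G)$-comodule $(Y,\delta)$;
\item[(iii)] $X\fcr_\alpha G=X\scr_\alpha G$ for every $\LI$-comodule $(X,\alpha)$.
\end{itemize}
\end{thm}

Crann and Neufang \cite{CN} obtained (i)$\implies$(iii) from a Fej\'er theorem, proved with the operator-valued weight of a crossed product. Andreou gave a second proof in \cite{An1} and established the whole theorem in \cite{An2}. The argument in \cite{An2} develops the theory of saturated and non-degenerate comodules, identifies the two crossed products of an $L(G)$-comodule, and proves four Takesaki-type duality theorems. Along the way it quotes the duality, saturation and non-degeneracy theorems for von Neumann algebras \cite{NT,SVZ}.

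Our proof replaces all of this with two statements that hold for every $G$. Here $\BB=B(\LT)$, square brackets denote the w*-closed linear span, and $Z$ is an explicit unitary on $L^2(G\times G)$.
\begin{itemize}
\item[(A)] For every $\LI$-comodule, the action of the Fourier algebra satisfies
\[A(G)\cdot(X\fcr_\alpha G)\sub X\scr_\alpha G.\]
\item[(B)] Let $X$ be the w*-closed $\LI$-bimodule generated by an arbitrary subset $D$ of $B(H)\vt L(G)$, with the action $\beta$ by right translation. Then
\[Z^*(X\scr_\beta G)Z=[A(G)\cdot D]\vt\BB,\qquad Z^*(X\fcr_\beta G)Z\supseteq D\ot1.\]
\end{itemize}
The AP amounts to the condition $y\in[A(G)\cdot y]$ for all $y$. So (A) gives one implication, and (B) with $D=\{y\}$ gives the other.

The key observation is that a unitary in $N\vt\BB$ normalizes $C\vt\BB$ whenever $C$ is a w*-closed $N$-bimodule. We use it with $N=L(G)$ for (A) and with $N=\LI$ for (B). Apart from textbook facts, the only result we quote is the description of the AP by nets of multipliers from \cite{HK}, which \cite{An2} also uses.

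The unitaries involved are those of classical Takesaki duality \cite{NT,SVZ}. The identity \eqref{key} is recorded in \cite[Remark 4.18]{An2}, and the calculations behind (B) have counterparts inside the proofs of \cite[Propositions 4.19 and 5.2]{An2}. Statement (A) appears for discrete groups in \cite[Section 3]{CN}, and is deduced from duality in the proof of \cite[Theorem 5.9]{An2}. Our contribution is to reach (A) and (B) straight from the definitions, which removes the need for the intermediate theory.

Recently Crann, De Ro and Krajczok \cite[Theorem 4.1]{CDK} extended the equivalence of (i) and (iii) to locally compact quantum groups, in the framework of operator modules over quantum convolution algebras. We treat only groups. We have had access only to the opening part of \cite{CDK}, so we make no step-by-step comparison with its proof, and some of our steps may have analogues there.

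Section \ref{sec2} fixes the notation, and Section \ref{sec3} proves (A), (B) and Theorem \ref{main}. The last two sections are not needed for that theorem. They show that the other general results of \cite{An2} follow just as quickly: Section \ref{sec4} treats non-degeneracy and saturation, and Section \ref{sec5} treats duality.

\section{Preliminaries}\label{sec2}

\subsection{Tensor products and slices}

Throughout, $G$ is a locally compact group with a left Haar measure and modular function $\Delta_G$, and $\BB=B(\LT)$. A dual operator space is a w*-closed subspace $X$ of some $B(H)$, and $X\vt\BB=[x\ot b:x\in X,\ b\in\BB]$. The \textit{slices} of $T\in B(H)\vt\BB$ are the operators $(\Id\ot\omega)(T)$ with $\omega\in\BB_*$.

We suppress identity operators on the left. Thus \textit{an operator on $\LT$ always acts on the last tensor factor, and an operator on $L^2(G\times G)$ on the last two}. For example, $bT$ means $(1_H\ot b)T$ when $b\in\BB$ and $T\in B(H)\vt\BB$.

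Recall that a w*-continuous complete isometry $\phi$ on $X$ is a w*-homeomorphism onto its w*-closed range. Its amplification $\phi\ot\Id$ is a w*-continuous, completely isometric $\BB$-bimodule map of $X\vt\BB$ onto $\phi(X)\vt\BB$ (see \cite[Section 1.6 and A.2.5]{BLM}).

\begin{lem}\label{slice}
Let $X\sub B(H)$ be a w*-closed subspace.
\begin{itemize}
\item[(i)] If $E\sub B(H)\vt\BB$ and $F$ is the w*-closed span of the slices of elements of $E$, then $[\BB E\BB]=F\vt\BB$. In particular, $T\in X\vt\BB$ if and only if all slices of $T$ lie in $X$.
\item[(ii)] If $X$ is a left (right) module over a von Neumann algebra $N\sub B(H)$, then $X\vt\BB$ is a left (right) module over $N\vt\BB$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Choose matrix units $e_{ij}$ for $\BB$. The matrix entries $T_{ij}$ of the operators $T\in E$ have w*-closed span $F$, and $e_{ki}Te_{jl}=T_{ij}\ot e_{kl}$. Take w*-closed spans on both sides.

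(ii) This is clear for elementary tensors, and multiplication is separately w*-continuous.
\end{proof}

\subsection{Unitaries associated with the group}

On $\LT$ put
\[\lambda_r\xi(s)=\xi(r^{-1}s),\quad \rho_r\xi(s)=\Delta_G(r)^{1/2}\xi(sr),\quad \Lambda\xi(s)=\Delta_G(s)^{-1/2}\xi(s^{-1}).\]
Then $\Lambda$ is a selfadjoint unitary and $\Lambda\rho_r\Lambda=\lambda_r$. We use the standard equalities
\[L(G)=[\lambda(G)]=\rho(G)',\qquad \BB=[\LI\lambda(G)]=[\LI\rho(G)],\]
and their adjoints. The predual of $L(G)$ is the Fourier algebra $A(G)$.

On $L^2(G\times G)$ consider the unitaries
\[S\xi(s,t)=\xi(t,s),\quad U\xi(s,t)=\Delta_G(t)^{1/2}\xi(st,t),\quad W\xi(s,t)=\xi(s,st).\]
Thus $U$ is multiplication by the function $t\mapsto\rho_t$ of the second variable, and $W\in\LI\vt L(G)$ is multiplication by the function $s\mapsto\lambda_s^*$ of the first. Put
\[V=SW^*S\in L(G)\vt\LI,\qquad Z=(1\ot\Lambda)W\in\LI\vt\BB.\]
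Explicitly, $Z\xi(s,t)=\Delta_G(t)^{-1/2}\xi(s,st^{-1})$. Hence
\begin{equation}\label{key}
UZ=WS,
\end{equation}
since both sides send $\xi$ to the function $\xi(st,s)$. Substitution also gives $W(\rho_r\ot1)W^*=\rho_r\ot\lambda_r$, and $W$ commutes with $1\ot\rho_r$. Therefore
\begin{equation}\label{fell}
Z^*(\rho_r\ot\rho_r)Z=\rho_r\ot1,\qquad Z^*(1\ot\lambda_r)Z=1\ot\rho_r.
\end{equation}

For $T\in B(H)\vt\BB$ define
\begin{equation}\label{maps}
\beta_G(T)=U^*(T\ot1)U,\qquad \delta_G(T)=W^*(T\ot1)W=Z^*(T\ot1)Z.
\end{equation}
The operator $\beta_G(T)$ is multiplication by $t\mapsto\rho_t^*T\rho_t$. So $\beta_G$ maps $\LI$ into $\LI\vt\LI$, and $\beta_G(T)=T\ot1$ exactly when $T\in B(H)\vt L(G)$. The map $\delta_G$ satisfies $\delta_G(f\lambda_r)=f\lambda_r\ot\lambda_r$ for $f\in\LI$.

The comultiplication of $\LI$ is $\alpha_G(f)(s,t)=f(ts)$, and that of $L(G)$ is the restriction of $\delta_G$. From these formulas,
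\begin{equation}\label{comult}
U^*S\,\alpha_G(f)\,SU=f\ot1,\qquad S\,\delta_G(a)\,S=\delta_G(a)
\end{equation}
for $f\in\LI$ and $a\in L(G)$.

\subsection{Comodules and the AP}

Let $(M,\Delta)$ be $(\LI,\alpha_G)$ or $(L(G),\delta_G)$. Write $X\ft M$ for the space of those $T\in B(H)\vt M$ whose slices lie in $X$. An \textit{$M$-comodule} is a dual operator space $X\sub B(H)$ with a w*-continuous complete isometry $\alpha\colon X\to X\ft M$ such that
\[(\alpha\ot\Id)\circ\alpha=(\Id\ot\Delta)\circ\alpha.\]
Examples are the \textit{canonical} comodule $(B(H)\vt M,\Id\ot\Delta)$, the $\LI$-comodule $(B(H)\vt\BB,\beta_G)$, and the $L(G)$-comodule $(B(H)\vt\BB,\delta_G)$.

The formula $\omega\cdot x=(\Id\ot\omega)(\alpha(x))$ makes a comodule into a module over the Banach algebra $M_*$, and every w*-closed submodule is again a comodule. Slicing the comodule identity gives
\begin{equation}\label{equiv}
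\alpha(\omega\cdot x)=\omega\cdot\alpha(x),
\end{equation}
where the right side refers to the canonical comodule.

By definition, $G$ has the \textit{AP} if the constant function $1$ belongs to the w*-closure of $A(G)$ in the space of completely bounded multipliers of $A(G)$. We need only the following description.

\begin{thm}[{\cite[Proposition 1.7 and Theorem 1.9]{HK}}]\label{HK}
The group $G$ has the AP if and only if some net $(u_i)$ in $A(G)$ satisfies $u_i\cdot y\to y$ in the w*-topology for all $y\in B(\ell^2)\vt L(G)$. In that case one net does this on $B(H)\vt L(G)$ for every Hilbert space $H$.
\end{thm}

We use it in the following pointwise form, which is part of \cite[Proposition 4.26]{An2}. We include the short argument.

\begin{lem}\label{AP}
If $G$ has the AP, then $y\in[A(G)\cdot y]$ for every element $y$ of every $L(G)$-comodule. Conversely, if $y\in[A(G)\cdot y]$ for all $y\in B(\ell^2)\vt L(G)$, then $G$ has the AP.
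\end{lem}

\begin{proof}
Let $(u_i)$ be as in Theorem \ref{HK} and let $y$ belong to a comodule $(Y,\delta)$. By \eqref{equiv}, $\delta(u_i\cdot y)=u_i\cdot\delta(y)\to\delta(y)$, so $u_i\cdot y\to y$.

For the converse, take $y_1,\dots,y_n\in B(\ell^2)\vt L(G)$ and a w*-neighbourhood $O$ of $0$. Apply the hypothesis to $y=y_1\oplus\dots\oplus y_n$, identifying $(\ell^2)^n$ with $\ell^2$. As $A(G)\cdot y$ is a linear space, we get one $u\in A(G)$ with $u\cdot y_k-y_k\in O$ for all $k$. These elements $u$, indexed by the finite sets and the neighbourhoods, form the required net.
\end{proof}

\section{The two crossed products and the approximation property}\label{sec3}

\subsection{Arbitrary $\LI$-comodules}

We use the definitions of \cite{An2}.

\begin{defin}
Let $(X,\alpha)$ be an $\LI$-comodule. For $T\in X\vt\BB$ put $\wt\alpha(T)=U^*S\,(\alpha\ot\Id)(T)\,SU$. The \textit{spatial} and \textit{Fubini crossed products} are
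\begin{align*}
X\scr_\alpha G&=[\lambda(G)\,\alpha(X)\,\lambda(G)],\\
X\fcr_\alpha G&=\{T\in X\vt\BB:\ \wt\alpha(T)=T\ot1\}.
\end{align*}
\end{defin}

For $x\in X$, $T\in X\vt\BB$ and $a,b\in\BB$ we have
\begin{equation}\label{tilde}
\wt\alpha(\alpha(x))=\alpha(x)\ot1,\qquad \wt\alpha(aTb)=\beta_G(a)\,\wt\alpha(T)\,\beta_G(b).
\end{equation}
The first equality is the comodule identity combined with \eqref{comult}. The second holds because $\alpha\ot\Id$ is a $\BB$-bimodule map. Since $\beta_G(\lambda_r)=\lambda_r\ot1$, it follows that $X\scr_\alpha G\sub X\fcr_\alpha G$. Both spaces lie in $B(H)\vt\BB$, on which $A(G)$ acts through $\delta_G$.

\begin{pro}\label{A}
Every $\LI$-comodule $(X,\alpha)$ satisfies
\[A(G)\cdot(X\fcr_\alpha G)\sub X\scr_\alpha G.\]
\end{pro}

\begin{proof}
Let $T\in X\fcr_\alpha G$ and put $C=X\scr_\alpha G$. By \eqref{key} we have $SUZ=V^*$, so \eqref{maps} gives
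\begin{equation}\label{dual}
\delta_G(T)=Z^*\,\wt\alpha(T)\,Z=V\,(\alpha\ot\Id)(T)\,V^*.
\end{equation}
Now $(\alpha\ot\Id)(T)\in\alpha(X)\vt\BB\sub C\vt\BB$. Since $C$ is an $L(G)$-bimodule and $V\in L(G)\vt\BB$, Lemma \ref{slice}(ii) shows that $\delta_G(T)\in C\vt\BB$. The slices of $\delta_G(T)$ are the operators $u\cdot T$ with $u\in A(G)$, so these lie in $C$.
\end{proof}

\subsection{Translation invariant bimodules}

For any subset $D\sub B(H)\vt L(G)$ put
\[X=\Bim(D):=[\LI\,D\,\LI].\]
If $d\in D$ and $f,g\in\LI$, then $\beta_G(fdg)=\beta_G(f)(d\ot1)\beta_G(g)$ lies in $X\vt\BB$ by Lemma \ref{slice}(ii). Thus $\beta=\beta_G|_X$ makes $X$ an $\LI$-comodule. Its fixed point space $X^\beta$ consists of the elements of $X$ that commute with $\rho(G)$. In particular $D\sub X^\beta$.

\begin{pro}\label{B}
For $X=\Bim(D)$ we have
\[Z^*(X\scr_\beta G)Z=[A(G)\cdot D]\vt\BB,\qquad Z^*(X\fcr_\beta G)Z=X^\beta\vt\BB.\]
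Consequently, if the two crossed products of $X$ agree, then $D\sub[A(G)\cdot D]$.
\end{pro}

\begin{proof}
For $d\in D$ and $f,g\in\LI$, equations \eqref{key} and \eqref{comult} give
\begin{equation}\label{gen}
Z^*\,\beta(fdg)\,Z=S\,\delta_G(fdg)\,S=(1\ot f)\,\delta_G(d)\,(1\ot g).
\end{equation}
By \eqref{fell}, the same conjugation turns $\lambda_r$ into $\rho_r$ in the last factor. Using Lemma \ref{slice}(i) in the last step, we get
\begin{align*}
Z^*(X\scr_\beta G)Z&=[\rho(G)\LI\,\delta_G(D)\,\LI\rho(G)]\\
&=[\BB\,\delta_G(D)\,\BB]=[A(G)\cdot D]\vt\BB.
\end{align*}

For $T\in X\vt\BB$, the definition of $\wt\beta$ shows that $\wt\beta(T)$ is multiplication by the w*-continuous function $r\mapsto(\rho_r\ot\rho_r)^*\,T\,(\rho_r\ot\rho_r)$. So $X\fcr_\beta G$ consists of the elements of $X\vt\BB$ that commute with every $\rho_r\ot\rho_r$. Since $X$ is an $\LI$-bimodule and $Z\in\LI\vt\BB$, Lemma \ref{slice}(ii) gives $Z^*(X\vt\BB)Z=X\vt\BB$. By \eqref{fell}, $Z^*(X\fcr_\beta G)Z$ therefore consists of the elements of $X\vt\BB$ that commute with every $\rho_r\ot1$. These are the operators whose slices lie in $X^\beta$, and by Lemma \ref{slice}(i) they form $X^\beta\vt\BB$.

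If the crossed products agree, slicing gives $[A(G)\cdot D]=X^\beta\supseteq D$.
\end{proof}

The comodules in Theorem \ref{main}(ii) are a special case of this construction.

\begin{defin}\label{dcp}
The \textit{crossed product} of an $L(G)$-comodule $(Y,\delta)$ is $Y\ltimes_\delta G=\Bim(\delta(Y))$, with the \textit{dual action} $\wh\delta=\beta$.
\end{defin}

This is the spatial definition. The Fubini definition gives the same space (Proposition \ref{same}).

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(i)$\implies$(iii): If $T\in X\fcr_\alpha G$, then $T\in[A(G)\cdot T]\sub X\scr_\alpha G$, by Lemma \ref{AP} and Proposition \ref{A}.

(iii)$\implies$(i): Let $y\in B(\ell^2)\vt L(G)$. Proposition \ref{B} with $D=\{y\}$ gives $y\in[A(G)\cdot y]$. By Lemma \ref{AP}, $G$ has the AP.

(iii)$\implies$(ii): This is a special case.

(ii)$\implies$(i): For $y$ as above, $Y=\mathbb Cy+[A(G)\cdot y]$ is a w*-closed submodule, hence an $L(G)$-comodule, and $[A(G)\cdot Y]=[A(G)\cdot y]$. Proposition \ref{B} with $D=\delta_G(Y)$, together with \eqref{equiv}, gives
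\[\delta_G(y)\in[A(G)\cdot\delta_G(Y)]=\delta_G([A(G)\cdot y]).\]
So again $y\in[A(G)\cdot y]$, and Lemma \ref{AP} applies.
\end{proof}

\begin{remark}
When $G$ fails the AP, the proof exhibits an operator separating the two crossed products. Take $y\in B(\ell^2)\vt L(G)$ outside $[A(G)\cdot y]$, and let $X$ be the singly generated bimodule $\Bim(\{y\})$. Then $Z(y\ot1)Z^*$ lies in $X\fcr_\beta G$ but not in $X\scr_\beta G$.
\end{remark}

\section{Non-degenerate and saturated comodules}\label{sec4}

In this section we recover \cite[Lemma 4.9]{An2} and the characterization of the AP by non-degeneracy and saturation in \cite[Proposition 4.26]{An2}. As before, $M$ is $\LI$ or $L(G)$.

\begin{defin}
An $M$-comodule $(X,\alpha)$ is \textit{non-degenerate} if $[\BB\,\alpha(X)]=X\vt\BB$. It is \textit{saturated} if $\alpha(X)$ is all of
\[\Sat(X,\alpha)=\{T\in X\ft M:\ (\alpha\ot\Id)(T)=(\Id\ot\Delta)(T)\}.\]
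\end{defin}

\begin{lem}\label{L1}
Every element $x$ of an $\LI$-comodule $(X,\alpha)$ lies in $[\LO\cdot x]$.
\end{lem}

\begin{proof}
By \eqref{equiv}, $\alpha(h\cdot x)=\int_G h(t)\,\lambda_t^*\alpha(x)\lambda_t\,dt$ for $h\in\LO$. Let $h$ run through probability densities whose supports shrink to the identity. The integral tends to $\alpha(x)$ in the w*-topology, so $h\cdot x\to x$.
\end{proof}

The next lemma replaces the non-degeneracy theorem for von Neumann algebras. Its proof adapts the regularity argument for multiplicative unitaries; see \cite{BS} and \cite[Section 5]{BSV}.

\begin{lem}\label{nd}
Every $M$-comodule $(X,\alpha)$ satisfies $[\BB\,\alpha(X)]=[M_*\cdot X]\vt\BB$. Hence it is non-degenerate if and only if $X=[M_*\cdot X]$.
\end{lem}

\begin{proof}
Put $E=[\BB\,\alpha(X)]$. By Lemma \ref{slice}(i), it suffices to show that $\alpha(X)\BB\sub E$. Let $Q=U^*$ if $M=\LI$, and $Q=W$ if $M=L(G)$. By \eqref{comult} and the comodule identity,
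\[(\alpha(x)\ot1)\,QS=QS\,(\alpha\ot\Id)(\alpha(x)),\qquad x\in X.\]
The right side lies in $E\vt\BB$ by Lemma \ref{slice}(ii). Hence $\alpha(x)c\in E$ for every slice $c$ of $QS$.

The slice of $QS$ by the functional $\langle\,\cdot\,\xi,\eta\rangle$ is the integral operator with kernel
\[\Delta_G(t)^{-1/2}\xi(st^{-1})\overline{\eta(t)}\qquad\text{or}\qquad \xi(s)\overline{\eta(s^{-1}t)},\]
respectively. These kernels are $U^*(\xi\ot\bar\eta)$ and $W^*(\xi\ot\bar\eta)$, so in each case they span a dense subspace of $L^2(G\times G)$. The w*-closed span of the slices thus contains all Hilbert--Schmidt operators, and so equals $\BB$.
\end{proof}

\begin{thm}\label{sat}
All $\LI$-comodules are non-degenerate and saturated. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has the AP;
\item[(ii)] all $L(G)$-comodules are non-degenerate;
\item[(iii)] all $L(G)$-comodules are saturated.
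\end{itemize}
\end{thm}

\begin{proof}
Suppose that $M=\LI$, or that $M=L(G)$ and $G$ has the AP. By Lemmas \ref{L1} and \ref{AP}, $x\in[M_*\cdot x]$ holds in every $M$-comodule. Lemma \ref{nd} then gives non-degeneracy. If $T\in\Sat(X,\alpha)$, slicing the defining equation gives
\[\omega\cdot T=\alpha((\Id\ot\omega)(T))\in\alpha(X),\qquad\omega\in M_*,\]
in the canonical comodule. So $T\in[M_*\cdot T]\sub\alpha(X)$, which proves saturation.

If $G$ fails the AP, Lemma \ref{AP} provides $y\in B(\ell^2)\vt L(G)$ outside $Y_0=[A(G)\cdot y]$. Then $\delta_G(y)$ lies in $\Sat(Y_0,\delta_G)$ but not in $\delta_G(Y_0)$, so $Y_0$ is not saturated. The comodule $Y=\mathbb Cy+Y_0$ has $[A(G)\cdot Y]=Y_0\ne Y$, so it is not non-degenerate.
\end{proof}

\section{Duality for crossed products}\label{sec5}

We finish by deriving \cite[Theorem 4.20, Propositions 5.6 and 5.7, and Corollary 5.5]{An2}. An \textit{isomorphism} of comodules is a w*-continuous surjective complete isometry that intertwines the actions.

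For an $L(G)$-comodule $(Y,\delta)$ and $T\in Y\vt\BB$ put $\wt\delta(T)=WS\,(\delta\ot\Id)(T)\,SW^*$. The Fubini crossed product of $Y$ is
\[Y\dfcr_\delta G=\{T\in Y\vt\BB:\ \wt\delta(T)=T\ot1\}.\]
Exactly as in \eqref{tilde}, for $y\in Y$ and $a,b\in\BB$ we have
\begin{equation}\label{tilde2}
\wt\delta(\delta(y))=\delta(y)\ot1,\qquad \wt\delta(aTb)=W(a\ot1)W^*\,\wt\delta(T)\,W(b\ot1)W^*.
\end{equation}

\begin{pro}\label{same}
Every $L(G)$-comodule $(Y,\delta)$ satisfies $Y\dfcr_\delta G=Y\ltimes_\delta G$. The fixed point space of the dual action is $\Sat(Y,\delta)$.
\end{pro}

\begin{proof}
Put $X=Y\ltimes_\delta G$. Since $W$ commutes with $\LI\ot1$, equation \eqref{tilde2} gives $X\sub Y\dfcr_\delta G$. Conversely, if $T\in Y\dfcr_\delta G$, then \eqref{key} and Lemma \ref{slice}(ii) give
\[\beta_G(T)=U^*\,\wt\delta(T)\,U=Z\,(\delta\ot\Id)(T)\,Z^*\in X\vt\BB.\]
Slicing, and applying Lemma \ref{L1} to the action $\beta_G$, we get $T\in[\LO\cdot T]\sub X$.

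It follows that $X^\beta$ consists of those $T\in Y\ft L(G)$ with $(\delta\ot\Id)(T)=S\,\delta_G(T)\,S$. By \eqref{comult}, this space is $\Sat(Y,\delta)$.
\end{proof}

Let $C$ be either crossed product of an $\LI$-comodule $(X,\alpha)$. By Proposition \ref{A}, $C$ is an $A(G)$-submodule of $B(H)\vt\BB$. It is therefore an $L(G)$-comodule under the \textit{dual action} $\wh\alpha=\delta_G|_C$.

\begin{thm}
For both $C=X\scr_\alpha G$ and $C=X\fcr_\alpha G$, the map
\[\pi(T)=V\,(\alpha\ot\Id)(T)\,V^*\]
is an isomorphism of $(X\vt\BB,\wt\alpha)$ onto $C\ltimes_{\wh\alpha}G$ with its dual action.
\end{thm}

\begin{proof}
By Lemmas \ref{slice}(i) and \ref{L1},
\[X\vt\BB=[\BB\,\alpha(X)\,\BB]\sub[\LI\,C\,\LI]\sub X\vt\BB.\]
So the operators $fTg$ with $T\in C$ and $f,g\in\LI$ span a w*-dense subspace of $X\vt\BB$. Since $V$ commutes with $1\ot\LI$, the w*-continuous complete isometry $\pi$ is an $\LI$-bimodule map. By \eqref{dual}, $\pi(fTg)=f\,\wh\alpha(T)\,g$, so the range of $\pi$ is $C\ltimes_{\wh\alpha}G$. By \eqref{tilde}, both $\beta_G\circ\pi$ and $(\pi\ot\Id)\circ\wt\alpha$ send $fTg$ to $\beta_G(f)(\wh\alpha(T)\ot1)\beta_G(g)$. Hence $\pi$ intertwines the actions.
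\end{proof}

\begin{thm}
For an $L(G)$-comodule $(Y,\delta)$ and $T\in Y\vt\BB$ put $\pi_Y(T)=Z\,(\delta\ot\Id)(T)\,Z^*$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ has the AP;
\item[(ii)] for every $Y$, $\pi_Y$ is an isomorphism of $(Y\vt\BB,\wt\delta)$ onto $(Y\ltimes_\delta G)\scr_{\wh\delta}G$;
\item[(iii)] for every $Y$, $\pi_Y$ is an isomorphism of $(Y\vt\BB,\wt\delta)$ onto $(Y\ltimes_\delta G)\fcr_{\wh\delta}G$.
\end{itemize}
\end{thm}

\begin{proof}
The w*-continuous complete isometry $\pi_Y$ has range $Z(\delta(Y)\vt\BB)Z^*$. Propositions \ref{B} and \ref{same} give
\begin{align*}
(Y\ltimes_\delta G)\scr_{\wh\delta}G&=Z\bigl(\delta([A(G)\cdot Y])\vt\BB\bigr)Z^*,\\
(Y\ltimes_\delta G)\fcr_{\wh\delta}G&=Z\bigl(\Sat(Y,\delta)\vt\BB\bigr)Z^*.
\end{align*}
So the range equals the first space exactly when $Y$ is non-degenerate (Lemma \ref{nd}), and equals the second exactly when $Y$ is saturated.

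By Theorem \ref{sat}, it remains only to check that $\pi_Y$ intertwines the actions when $Y$ is non-degenerate. In that case the operators $T=\rho_rf\,\delta(y)$, with $r\in G$, $f\in\LI$ and $y\in Y$, span a w*-dense subspace of $Y\vt\BB$. By \eqref{tilde2}, $\wt\delta(T)=T\ot\lambda_r$. By \eqref{fell} and \eqref{gen}, $\pi_Y(T)=\lambda_r\,\beta_G(f\delta(y))$. The last leg of $\beta_G(f\delta(y))$ lies in $\LI$, so
\[\delta_G(\pi_Y(T))=\pi_Y(T)\ot\lambda_r=(\pi_Y\ot\Id)(\wt\delta(T)).\qedhere\]
\end{proof}

\end{document}
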